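\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\lca}{\textsf{LCA}}
\newcommand{\volume}{\textsf{VOLUME}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\err}{\mathsf{err}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tile}{tile}
\DeclareMathOperator{\orig}{orig}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\rt}{right}

\begin{document}

\title{The Landscape of Local Computation Below $\log n$:\\ A Counterexample and a Hierarchy Theorem}
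\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which probe complexities locally checkable labeling (LCL) problems on constant-degree graphs can have in the randomized \lca{} model. We obtain three results.
\begin{enumerate}
\item We construct an LCL of complexity $\Theta(\log n/\log\log n)$. This disproves the conjecture of [Brandt, Grunau, Rozho\v{n}, PODC 2021] that every algorithm with $o(\log n)$ probes can be sped up to $O(\log^* n)$ probes.
\item We prove a hierarchy theorem for the whole range from $\log n/\log\log n$ to polynomial complexities. It gives, for example, the complexities $\Theta(\log n/\sqrt{\log\log n})$, $\Theta(\log^{3/2} n)$ and $2^{\Theta(\sqrt{\log n})}$. This fills the intervals between and above the integer powers of $\log n$ obtained by [Peng, 2026].
\item The new sublogarithmic complexities already occur among problems whose \local{} complexity is $\Theta(\log\log n)$ randomized and $\Theta(\log n)$ deterministic. So the class of problems associated with the Lov\'asz local lemma splits into infinitely many \lca{} classes.
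\end{enumerate}
\end{abstract}

\section{Introduction}

A local computation algorithm (\lca) \cite{RTVX,ARVX} reports the output of a queried node after probing a small part of a huge graph. All answers have to fit together into one solution, although different queries share nothing except a random seed. The \volume{} model \cite{RS} is the restriction in which the probed region is connected and the random bits are stored at the nodes.

The natural setting for a complexity theory of these models is the class of locally checkable labeling problems (LCLs) \cite{NS}. These are the problems on constant-degree graphs that are specified by finitely many allowed neighborhoods. In the distributed \local{} model, the possible complexities of LCLs are described by gap theorems and hierarchy theorems \cite{CKP,CP,BHK,GRB}. A gap theorem is particularly useful, as it turns any sufficiently fast algorithm into a much faster one. One would like to know where the gaps of the \lca{} model are.

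\paragraph*{Below $\log n$}
Grunau, Rozho\v{n} and Brandt \cite{GRB} showed that no LCL has \lca{} complexity between $\omega(1)$ and $o(\log^* n)$. Symmetry breaking problems such as $(\Delta+1)$-coloring take $O(\log^* n)$ probes \cite{EMR}. Brandt, Grunau and Rozho\v{n} \cite{BGR} proved a second gap, between $\omega(\log^* n)$ and $o(\sqrt{\log n})$. They also showed that the Lov\'asz local lemma (LLL) has complexity $\Theta(\log n)$, and conjectured that the second gap extends all the way to this point.

\begin{conjecture}[{\cite[Conjecture 1.3]{BGR}}]\label{conj}
Every LCL that has a randomized \lca{} with $o(\log n)$ probes has a deterministic \lca{} with $O(\log^* n)$ probes.
\end{conjecture}

The conjecture would leave $O(1)$ and $\Theta(\log^* n)$ as the only sublogarithmic complexities.

\subsection{Main Contribution: A New Complexity Class Below $\log n$}

We show that Conjecture~\ref{conj} is false.

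\begin{theorem}[Special case of Theorem~\ref{thm:formal}]\label{thm:main}
There is an LCL on graphs of maximum degree $8$ whose randomized \lca{} complexity is $\Theta(\log n/\log\log n)$.
\end{theorem}

The algorithm works on every input, with no promise on its structure. It probes only a connected region, and it fails with probability at most $n^{-c}$ for any prescribed constant $c$. The lower bound allows far probes and holds even for success probability $2/3$.

\paragraph*{The idea in a nutshell}
Imagine a stack of layers, each of which stores an object. The output has to spell out one object $Z$, the same in all layers. Each layer must then either find a place where $Z$ differs from its own object, or walk to its far boundary. With a shared seed we can draw $Z$ from $n^{c+1}$ candidates, so that it almost certainly differs from every stored object. What remains is to find the difference. If the objects are bit strings, this can take $\log n$ probes.

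We let the objects be \emph{matchings} on the nodes of a path, stored as actual edges. A matching on $m$ nodes carries $\Theta(m\log m)$ bits, and yet it can be read with $O(m)$ probes: walk along the path noting the identifiers, then follow each matching edge and recognize its endpoint. So $m=O(\log n/\log\log n)$ is enough.

The difficulty is that an LCL cannot refer to identifiers and has only constantly many output bits per node. We therefore write $Z$ in a different format, as a set of marked cells in a grid above the path. Each stored matching edge is tied to its cell by a ladder of short cycles. Checking all ladders would be too expensive. The algorithm instead locates a discrepancy using identifiers, and only then inspects the one ladder concerned. There it finds either a real difference or a defect of the input, and the LCL accepts both.

\subsection{A Hierarchy Theorem}

We can let a Turing machine decide which cells may be marked. This controls how many objects fit into the first $m$ columns of a layer, and with it the complexity.

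\begin{theorem}[Informal version of Theorem~\ref{thm:formal}]\label{thm:hier}
For every efficiently computable nondecreasing function $F$ with $\Omega(k/\log k)\le F(k)\le 2^k$, there is an LCL of randomized \lca{} complexity $\Theta(F(\Theta(\log n)))$.
\end{theorem}

\begin{corollary}\label{cor:list}
For rational $\alpha$, each of the following is the randomized \lca{} complexity of some LCL:
\begin{enumerate}
\item $\Theta(\log n/(\log\log n)^{\alpha})$, for $0<\alpha\le 1$;
\item $\Theta(\log^{\alpha} n)$, for $\alpha\ge 1$;
\item $2^{\Theta(\log^{\alpha} n)}$, for $0<\alpha<1$.
\end{enumerate}
\end{corollary}

The closest earlier result is due to Peng \cite{Peng}, building on \cite{RS}. It provides the complexities $\Theta(\log^k n)$ for integers $k\ge1$ and $\tilde\Theta(n^{\alpha})$ for rational $0<\alpha\le1$, in both the \lca{} and the \volume{} model. That work leaves open the intervals just below $\log n$, between consecutive powers of $\log n$, and between polylogarithmic and polynomial complexities. For the \lca{} model, Corollary~\ref{cor:list} places infinitely many classes in each of them.

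\subsection{Problems in the Local Lemma Class}

Conjecture~\ref{conj} was motivated by the LCLs whose randomized \local{} complexity is $o(\log n)$ but not $O(\log^* n)$. These problems reduce to the LLL \cite{CP}, so they can be solved with $O(\log n)$ probes \cite{BGR}. The conjecture would make this bound tight for all of them. This consequence fails too.

\begin{theorem}[Special case of Theorem~\ref{thm:lll}]\label{thm:lllinf}
For every rational $0<\alpha\le1$, there is an LCL with randomized \lca{} complexity $\Theta(\log n/(\log\log n)^{\alpha})$ whose \local{} complexity is $\Theta(\log\log n)$ randomized and $\Theta(\log n)$ deterministic.
\end{theorem}

\paragraph*{Further related work}
Several of our ingredients are known. Forcing agreement across a grid, so that shared randomness helps, was used for the \local{} model in \cite{BGK}. Turing machines were encoded in LCLs in \cite{NS} and used to tune complexities in \cite{BHK}. Chains of labels that point to a defect are a standard way to avoid promises on the input, see e.g.\ \cite{BBOS}. Making a node copy a distant input bit follows \cite{RS}, and using random identifiers against far probes follows \cite{GHL}. What we add is the use of the cycle structure to deliver $\omega(1)$ bits per probe, together with a way of certifying one such reading locally.

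\subsection{Private Randomness}

Our algorithms use the shared seed, and our hard instances contain many cycles. We therefore obtain no new complexities for the \volume{} model or for trees. We also prove no new speedup theorem. In particular, we do not settle the following variant of Conjecture~\ref{conj}.

\begin{question}
Is there an LCL on constant-degree graphs whose \volume{} complexity with private randomness is $o(\log n)$ but not $O(\log^* n)$?
\end{question}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:problem} constructs the problems. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds, which together prove Theorems~\ref{thm:main} and~\ref{thm:hier}. Section~\ref{sec:lll} proves Theorem~\ref{thm:lllinf}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and take logarithms in base $2$. Graphs are finite and simple, and have maximum degree at most a constant $\Delta$.

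\subsection{LCL Problems and the \lca{} Model}

\begin{definition}[LCL problem]
An LCL consists of finite sets of input and output labels, a constant radius, and a list of allowed labeled neighborhoods of that radius. Labels may sit on nodes and on half-edges. An output is correct if the neighborhood of every node is on the list.
\end{definition}

\begin{definition}[\lca{} model]
The input is a labeled $n$-node graph with a port numbering and a bijective assignment of identifiers from $\{1,\dots,n\}$. The algorithm knows $n$. A \emph{query} gives it the identifier, degree and input labels of a node, and asks for that node's output. A \emph{probe} names an identifier and a port. It reveals the identifier, degree and input labels of the named node and of its neighbor at that port, if there is one. A probe is \emph{far} if the named identifier has not yet been seen during the current query.

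All queries read the same random string and keep no other common state. The algorithm \emph{fails} if its answers to the $n$ queries do not form a correct output. The \emph{randomized \lca{} complexity} of an LCL is the least worst-case number of probes per query with which failure probability at most $1/n$ can be achieved.
\end{definition}

Other conventions for what a probe reveals change the number of probes by a constant factor.

\begin{definition}[Admissible function]
A function $F$ from positive integers to positive integers is \emph{admissible} if it is nondecreasing, satisfies $F(k)=\Omega(k/\log k)$ and $F(k)\le 2^k$, and can be computed in binary in time polynomial in the length of its output.
\end{definition}

\subsection{Sinkless Orientation}

The following results are needed only in Section~\ref{sec:lll}. A \emph{sinkless orientation} gives every node of degree at least $3$ an outgoing edge.

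\begin{theorem}\label{thm:known}
The following hold.
\begin{enumerate}
\item \cite{BGR} There are constants $d$ and $c_0\ge1$ such that every \lca{} for sinkless orientation on graphs of maximum degree $d$ with failure probability at most $n^{-c_0}$ makes $\Omega(\log n)$ probes.
\item \cite{GS} On constant-degree graphs, sinkless orientation can be solved in $O(\log n)$ deterministic and $O(\log\log n)$ randomized \local{} rounds.
\item \cite{CKP,EMR} An LCL solvable in $o(\log n)$ deterministic or $o(\log\log n)$ randomized \local{} rounds has a deterministic \lca{} with $O(\log^* n)$ probes.
\end{enumerate}
\end{theorem}

\section{The Construction}\label{sec:problem}

Fix an admissible function $F$. Constants may depend on $F$. We first describe the objects that the output can spell out, then the way they are written, and finally the LCL.

\subsection{Patterns}

Let $M$ be a deterministic Turing machine with one tape, whose squares are indexed by $\N$. It starts on the empty tape and never halts. Some tape symbols are \emph{starred}. A cell $(x,y)\in\N^2$ is \emph{open} if square $y$ holds a starred symbol after $x$ steps.

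\begin{definition}[Pattern]
A \emph{pattern} is a finite set $Z$ of open cells in which no two cells have the same value of $x$ and no two have the same value of $x+y$.
\end{definition}

One should read a cell $(x,y)\in Z$ as an edge from $x$ to $x+y$. The next lemma chooses $M$ so that about $F(k)$ columns are needed to store $k$ bits.

\begin{lemma}\label{lem:machine}
There are a machine $M$ and a constant $\gamma\ge1$ such that the following hold for every $k\ge1$.
\begin{enumerate}
\item At most $2^{\gamma k}$ patterns are contained in the columns $x\le F(k)/\gamma$.
\item There are integers $m,w$ with $m,w^2\le\gamma F(k)$ and a family $\mathcal Z$ of at least $2^{k/8}$ patterns. All patterns in $\mathcal Z$ occupy the same set of columns, and all their cells satisfy $x+y\le m$ and $y\le 2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$, let $K(j)$ be the largest $k$ with $F(k)\le2^j$, or $0$ if there is none. As $F(k)=\Omega(k/\log k)$, there is an integer $C\ge1$ with $K(j)\le Cj2^j/4$ for all $j$. We can test whether $F(k)\le 2^j$ by running the algorithm for $F$ with a time limit polynomial in $j$. So binary search computes $K(j)$ in time polynomial in $j$.

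Let $P(j)$ be the largest power of two not exceeding $K(j)$, where $P(j)=0$ if $K(j)=0$ or $j=0$. Put $e_j=P(j)$ if $P(j)>P(j-1)$, and $e_j=0$ otherwise. The nonzero $e_j$ are distinct powers of two, and so
\begin{equation}\label{eq:e}
\sum_{i\le j}e_i\le 2K(j)\qquad\text{and}\qquad \max_{i\le j}e_i\ge K(j)/2 .
\end{equation}
If $e_j>0$, put $b_j=\lceil e_j/(C2^j)\rceil$ and $w_j=2^{b_j}$, and let $a_j$ be the least power of two that is at least $\max\{2w_j,e_j/b_j\}$. Then
\begin{equation}\label{eq:a}
2\le w_j\le 2^{j/4+1},\qquad a_j=O(2^j),\qquad e_j\le a_jb_j=O(e_j).
\end{equation}
For the last bound, note that $w_jb_j=2$ if $b_j=1$, while $w_jb_j=O(2^j)$ and $e_j>2^j$ if $b_j\ge2$.

The machine works in phases $j=1,2,\dots$. It can wait for $\Theta(2^i)$ steps by running an $i$-bit counter on a separate track at the left end of the tape. In phase $j$ it first computes the parameters above. If $e_j>0$, it prepares a counter and puts a marker on square $2w_j$. It then stars the squares $1,\dots,2w_j$ in one sweep, waits for at least $a_j$ and at most $O(a_j)$ steps, and removes the stars in one sweep. Every phase ends with a wait of at least $2^j$ and at most $O(2^j)$ steps. The preparations take time $\operatorname{poly}(j)+O(w_j^2)$, so phase $j$ lasts $\Theta(2^j)$ steps.

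For item 1, phase $i$ contributes $O(a_i)$ columns with open cells, each with at most $2w_i$ of them, and it contributes none if $e_i=0$. By \eqref{eq:e} and \eqref{eq:a}, the columns of the first $j$ phases contain at most
\[
\prod_{i\le j,\ e_i>0}(2w_i+1)^{O(a_i)}=2^{O(K(j))}
\]
patterns. If a column $x\le F(k)/3$ belongs to phase $j\ge2$, then $2^{j}\le 2x<F(k)$, and hence $K(j)<k$. Since $K(1)$ is a constant, item 1 holds for large enough $\gamma$.

For item 2, let $j\ge1$ be minimal with $F(k)\le2^j$. Then $2^j\le 2F(k)$ and $K(j)\ge k$, so some $i\le j$ has $e_i\ge k/2$. Let $w=w_i$, and let $m=O(2^i)$ be the time at which phase $i$ ends. Take $a_i$ consecutive columns of this phase in which the heights $1,\dots,2w$ are open, and cut them into blocks of $2w$ columns. In each block choose a bijection $\pi$ from the first half to the second half, and take the cells $(x,\pi(x)-x)$. Every choice yields a pattern of the required form. Since $w!\ge w^{w/2}$, the number of choices is
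\[
(w!)^{a_i/(2w)}\ge 2^{a_ib_i/4}\ge2^{k/8}.\qedhere
\]
\end{proof}

From now on, $M$ and $\gamma$ are fixed as in Lemma~\ref{lem:machine}.

\subsection{Tiles}

A \emph{tile rule} for a finite set $\Gamma$ of tiles is a condition on the tile of a cell and the tiles of its left, right, lower and upper neighbors. It may depend on whether the left and lower neighbors exist. A \emph{tiling} is a map $\N^2\to\Gamma$ that satisfies the rule at every cell.

\begin{lemma}\label{lem:tiles}
There are a finite set $\Gamma$ with a subset of \emph{marked} tiles, an unmarked \emph{blank} tile $\square\in\Gamma$, and a tile rule with the following properties.
\begin{enumerate}
\item The rule holds whenever a cell and its existing neighbors are all blank.
\item Every pattern contained in $\{x+y\le m\}$ is the set of marked cells of a tiling that is blank on $\{x+y>m+2\}$.
\item If a tiling has finitely many non-blank cells, its marked cells form a pattern.
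\end{enumerate}
\end{lemma}

\begin{proof}
We first allow conditions on $3\times3$ squares. A cell may carry a mark, a flag $\downarrow$, a flag $\searrow$, and a \emph{machine symbol}. A machine symbol is a tape symbol, together with a state if the head is on that square. All four are optional, and we require the following.
\begin{itemize}
\item A machine symbol at $(0,y)$ agrees with the initial configuration of $M$. If $(x,y)$ with $x>0$ has a machine symbol, then so do those of $(x-1,y-1)$, $(x-1,y)$, $(x-1,y+1)$ that exist, and the symbol results from theirs by one step of $M$.
\item A marked cell has a starred machine symbol.
\item If $(x,y)$ with $y>0$ is marked or has the flag $\downarrow$, then $(x,y-1)$ is unmarked and has the flag $\downarrow$. The same holds for the flag $\searrow$ and the cell $(x+1,y-1)$.
\end{itemize}
By induction on $x$, every machine symbol that is present is correct, so marked cells are open. The flags exclude two marks with the same $x$ or the same $x+y$. Conversely, given a pattern in the triangle $\{x+y\le m\}$, write the correct machine symbols on the triangle, add the marks and the flags that they force, and leave all other cells empty. This satisfies the requirements.

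Now let a tile be a $3\times3$ array of such cell contents. It is marked if its center is marked, and $\square$ is the empty array. The tile rule says that the array agrees with the neighboring arrays where they overlap, and that it satisfies the requirements at its center. The three properties follow.
\end{proof}

\subsection{The LCL}

We define an LCL $\Pi_F$ for any degree bound $\Delta\ge8$.

\paragraph*{Input}
Every node $v$ has a bit $\beta(v)$. Its labels also specify the values at $v$ of five partial maps $\sL,\sR,\sD,\sU,\sN$, called \emph{directions} (left, right, down, up, next layer). Each value is a neighbor of $v$ or undefined. Finally, they specify a \emph{pointer} $p(v)$, which is a neighbor of $v$, or $v$ itself, or undefined. Formally, half-edges carry sets of names, and a name that is given ambiguously counts as undefined. Every labeling is a legal input.

The directions form three \emph{axes} $\{\sL,\sR\}$, $\{\sD,\sU\}$ and $\{\sN\}$. A node $v$ is \emph{flat} if the following hold.
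\begin{itemize}
\item[(F1)] $\sR$, $\sU$ and $\sN$ are defined at $v$.
\item[(F2)] If $\sigma\in\{\sL,\sR,\sD,\sU\}$ is defined at $v$, the opposite direction maps $\sigma(v)$ to $v$.
\item[(F3)] Let $\sigma,\tau$ lie on different axes, with $\sigma$ defined at $v$. Then $\tau$ is defined at $\sigma(v)$ if and only if it is defined at $v$, and in that case $\tau(\sigma(v))=\sigma(\tau(v))$.
\end{itemize}
A node $v$ is \emph{damaged} if it is not flat, or if $p(v)$ and $\sD(v)$ are defined but the \emph{ladder equation}
\begin{equation}\label{eq:ladder}
p(\sD(v))=\sR(\sD(p(v)))
\end{equation}
fails. The equation also counts as failing if one of its sides is undefined.

A node at which neither $\sD$ nor $\sL$ is defined is an \emph{origin}. For any other node, let $h(v)=\sD(v)$ if this is defined, and $h(v)=\sL(v)$ otherwise.

\paragraph*{Output}
Every node outputs
\[
\tile(v)\in\Gamma,\qquad \orig(v)\in\{0,1,\bot,\err\},\qquad \up(v),\rt(v)\in\{0,1,\bot\}.
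\]
A node $v$ is a \emph{witness} if it is damaged, or if $\tile(v)$ is marked and $p(v)$ is not $v$ itself.

\paragraph*{Constraints}
A statement about an undefined neighbor is false. Every node $v$ must satisfy the following.
\begin{itemize}
\item[(C1)] If $\orig(v)=\err$, then $v$ is not flat or $\orig(h(v))=\err$.
\item[(C2)] If $\orig(v)=b\in\{0,1\}$, then $v$ is an origin with $\beta(v)=b$, or $\orig(h(v))=b$. If $\orig(v)=\bot$, then $\tile(v)=\square$.
\item[(C3)] If $\orig(v)\neq\err$, then $v$ is flat, $\tile(\sN(v))=\tile(v)$, and the tile rule holds at $v$ for the neighbors given by $\sL,\sR,\sD,\sU$.
\item[(C4)] If $\up(v)=b\in\{0,1\}$, then $v$ is a witness with $\beta(v)=b$, or $\up(\sU(v))=b$.
\item[(C5)] If $\rt(v)=b\in\{0,1\}$, then $\up(v)=b$ or $\rt(\sR(v))=b$. If $v$ is an origin, then $\rt(v)\ne\bot$.
\end{itemize}
These conditions have constant radius, so $\Pi_F$ is an LCL. On a stack of grids, (C1)--(C3) say that all layers show the same tiling and that non-blank cells know the bit of their origin. Conditions (C4) and (C5) make every origin report the bit of a witness in its own layer.

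\section{The Upper Bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every $k\ge1$, there is an \lca{} for $\Pi_F$ that makes $O(F(k))$ probes per query, none of them far, and fails on $n$-node graphs with probability at most $n2^{-k/8}$.
\end{proposition}

Take $m,w,\mathcal Z$ from Lemma~\ref{lem:machine} and put $\ell=m+3$. The shared random string selects a uniformly random $Z\in\mathcal Z$. Let $\theta$ be the tiling given for $Z$ by Lemma~\ref{lem:tiles}; it is blank on $\{x+y\ge\ell\}$. The rest of the algorithm is deterministic. Throughout this section the input graph is arbitrary.

\subsection{Writing the Pattern}

The \emph{way home} of $v$ is the sequence $v_0=v$, $v_{i+1}=h(v_i)$. If it reaches an origin after $x$ steps along $\sL$ and $y$ steps along $\sD$, we put $\pos(v)=(x,y)$ and $|v|=x+y$. Otherwise we put $\pos(v)=|v|=\infty$. We call $v$ \emph{safe} if those of $v_0,\dots,v_\ell$ that exist are flat. Let $\vec\sigma$ be $(-1,0)$, $(1,0)$, $(0,-1)$, $(0,1)$, $(0,0)$ for $\sigma=\sL,\sR,\sD,\sU,\sN$, respectively.

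\begin{lemma}\label{lem:pos}
Let $v$ be safe and let $\sigma$ be a direction defined at $v$.
\begin{enumerate}
\item If $\pos(v)=(x,y)$ and $|v|\le\ell$, then $\pos(\sigma(v))=\pos(v)+\vec\sigma$. Moreover, $\sL$ is defined at $v$ if and only if $x>0$, and $\sD$ is defined at $v$ if and only if $y>0$.
\item If $|v|>\ell$, then $|\sigma(v)|\ge\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the claims about $\sigma(v)$. For $\sigma=\sD$ we have $h(v)=\sigma(v)$. For $\sigma=\sU$ we have $h(\sigma(v))=v$ by (F2). In both cases the claims follow.

Let $\sigma=\sN$. By (F3), a flat node $u$ is an origin exactly when $\sN(u)$ is. If it is not, then $h$ uses the same direction at both nodes and $h(\sN(u))=\sN(h(u))$. So the two ways home run in parallel until both end or $\ell+1$ steps have been made.

Let $\sigma\in\{\sL,\sR\}$, and let $s\le\infty$ be the number of initial $\sD$-steps on the way home of $v$. By (F3), $\sD(\sigma(v_i))=\sigma(v_{i+1})$ for all $i<\min\{s,\ell+1\}$. If $s>\ell$, then $|v|$ and $|\sigma(v)|$ both exceed $\ell$. Otherwise $v_s$ is flat, so $\sD$ is undefined at $\sigma(v_s)$. Then $h(v_s)=\sigma(v_s)$ if $\sigma=\sL$, and $h(\sigma(v_s))=v_s$ if $\sigma=\sR$. Hence the positions of $v$ and $\sigma(v)$ differ by $\vec\sigma$ or are both infinite.

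Finally, let $|v|\le\ell$, so that the whole way home is flat. By (F3), a $\sD$-step does not change whether $\sL$ is defined, and an $\sL$-step does not change whether $\sD$ is defined. So the way home consists of $y$ steps along $\sD$ followed by $x$ steps along $\sL$, and the remaining claim follows.
\end{proof}

The algorithm outputs $\tile(v)=\theta(\pos(v))$, where $\theta(\infty)=\square$. If $v$ is not safe, it outputs $\orig(v)=\err$. If $v$ is safe and $|v|\le\ell$, then $\orig(v)$ is the bit of the origin at the end of its way home. Otherwise $\orig(v)=\bot$. Both fields are computed with $O(\ell)$ probes by following the way home for at most $\ell$ steps.

If $v$ is flat but not safe, then $h(v)$ is not safe, which gives (C1). If $v$ is safe and $0<|v|\le\ell$, then $h(v)$ is safe and has the same origin. Together with the fact that nodes with $|v|>\ell$ are blank, this gives (C2). For (C3), let $v$ be safe and apply Lemma~\ref{lem:pos}. If $|v|\le\ell$, then $v$ and its neighbors carry the tiles of $\theta$ around $\pos(v)$, and $\sN(v)$ has the same tile as $v$. If $|v|>\ell$, all of these nodes are blank.

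\subsection{Finding a Witness}

To compute $\up(v)$, the algorithm inspects $v,\sU(v),\dots,\sU^{2w}(v)$ in this order. It outputs the bit of the first witness among them, or $\bot$ if there is none. Up to the first witness all nodes are flat, so the next node exists and its position is one higher. Hence this takes $O(w)$ probes once we know $\pos(v)$ or know that $|v|>\ell$. Condition (C4) holds, because the first witness for $v$ is either $v$ or also the first witness for $\sU(v)$.

Now let $o$ be an origin and write $o_x=\sR^x(o)$. If $o_0,\dots,o_{x-1}$ are flat, then $o_x$ exists, and by (F2) and (F3) its way home is $o_x,o_{x-1},\dots,o_0$. In particular $\pos(o_x)=(x,0)$. The following lemma turns a discrepancy seen through identifiers into a nearby witness.

\begin{lemma}\label{lem:ladder}
Suppose that $o_0,\dots,o_m$ are flat, that $(x,y)\in Z$, and that $p(o_x)$ is not $o_{x+y}$. Then $\up(o_i)\ne\bot$ for some $i$ with $x\le i\le x+y$.
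\end{lemma}

\begin{proof}
Suppose not. Since $y\le2w$, the nodes $u_{i,j}=\sU^j(o_i)$ exist for $x\le i\le x+y$ and $0\le j\le y$, and none of them is a witness. In particular they are flat. By (F2), $\sD(u_{i,j})=u_{i,j-1}$ for $j>0$. By (F3) and induction on $j$, $\sR(u_{i,j})=u_{i+1,j}$ for $i<x+y$.

The node $u_{x,y}$ has position $(x,y)$, so its tile is marked. As it is not a witness, $p(u_{x,y})=u_{x,y}$. This is the case $s=0$ of
\[
p(u_{x,y-s})=u_{x+s,y-s}\qquad(0\le s\le y).
\]
Suppose this holds for some $s<y$. The node $u_{x,y-s}$ is not damaged, so \eqref{eq:ladder} gives
\[
p(u_{x,y-s-1})=\sR(\sD(u_{x+s,y-s}))=u_{x+s+1,y-s-1}.
\]
For $s=y$ we obtain $p(o_x)=o_{x+y}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
It remains to define the field $\rt$. For an origin $o$, the following \emph{search} tries to find an index $x^*(o)\le m$.
\begin{enumerate}
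\item Visit $o_0,\dots,o_m$ and record their identifiers. If one of them is not flat, stop and return the first such index.
\item For each $(x,y)\in Z$, compare the identifier of $p(o_x)$ with that of $o_{x+y}$. If all of these pairs agree, give up.
\item Otherwise take the leftmost $(x,y)\in Z$ for which they do not agree. Return the least $i\in\{x,\dots,x+y\}$ with $\up(o_i)\ne\bot$, which exists by Lemma~\ref{lem:ladder}.
\end{enumerate}
Steps 1 and 2 take $O(m)$ probes. Step 3 takes $O(w^2)$ probes, since the positions of the $o_i$ are known. If the search returns $x^*$, then $\up(o_{x^*})\neq\bot$ and $o_0,\dots,o_{x^*-1}$ are flat.

A queried node $v$ checks whether $\pos(v)=(x,0)$ for some $x\le m$. If so, it runs the search for the origin $o$ at the end of its way home. If the search returns $x^*\ge x$ and $v=o_x$, it outputs $\rt(v)=\up(o_{x^*})$. In all other cases it outputs $\bot$. If no search gives up, then for every origin $o$ the nodes $o_0,\dots,o_{x^*(o)}$ output the same bit $\up(o_{x^*(o)})$, and all remaining nodes output $\bot$. So (C5) holds. The number of probes is $O(m+w^2)=O(F(k))$.

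Finally we bound the probability that the search for a fixed origin gives up. Step 1 does not depend on $Z$. If it is passed, the nodes $o_0,\dots,o_m$ have different positions and are therefore distinct. So for each $x$ there is at most one $y$ with $x+y\le m$ and $p(o_x)=o_{x+y}$. All patterns of $\mathcal Z$ occupy the same columns, and hence at most one of them makes the search give up. A union bound over the origins bounds the failure probability by $n/|\mathcal Z|\le n2^{-k/8}$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

A fast algorithm can only write a pattern close to the origin, because non-blank cells must report the origin's bit. There are so few such patterns that a single instance can store all of them. Let $n$ be large, and put
\[
k=\Big\lfloor\frac{\log n}{20\gamma}\Big\rfloor,\qquad T=\lfloor F(k)/\gamma\rfloor,\qquad S=2T+3,\qquad r=\lceil\log n\rceil .
\]
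Let $\mathcal P$ be the set of patterns contained in $\{x+y\le T\}$. We have $T\le 2^k\le n^{1/20}$, and $|\mathcal P|\le n^{1/20}$ by Lemma~\ref{lem:machine}.

\subsection{The Hard Instances}

The \emph{box} is the grid $\{0,\dots,S\}^2\times\{0,\dots,\Lambda\}$. The directions $\sL,\sR$ change the first coordinate, $\sD,\sU$ change the second, and $\sN$ increases the third, whenever the result is in the box. Each layer $t$ stores a pattern $Z_t\in\mathcal P$. In order, there are
\begin{itemize}
\item $r$ \emph{initial layers}, followed by $T$ further layers, all storing the empty pattern;
\item for each $Z\in\mathcal P$, a group of $r$ \emph{$Z$-layers} storing $Z$;
\item $T+1$ final layers storing the empty pattern.
\end{itemize}
This determines $\Lambda$, and the box has at most $n^{1/5}$ nodes.

For $(x,y)\in Z_t$ and $0\le s\le y$ we set
\[
p(x,y-s,t)=(x+s,y-s,t),
\]
adding the corresponding edge if $s\ge2$. All other pointers are undefined. By the definition of a pattern, $p$ is well defined and injective, so the maximum degree is at most $8$. The ladder equation holds wherever it is required. Hence the damaged nodes are exactly those with $x=S$, $y=S$ or $t=\Lambda$. We call them the \emph{rim}.

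We choose independent uniform \emph{secret bits}. The origin of each initial layer receives its own secret bit as its value of $\beta$. For each $Z\in\mathcal P$ and each $Z$-layer, all rim nodes of that layer receive one common secret bit. All other nodes of the box have $\beta=0$.

We complete the box to an $n$-node graph by adding any fixed labeled graph, the \emph{remainder}. It is either disjoint from the box or joined to it by one edge at $(0,0,\Lambda)$, and it does not alter the directions or pointers of the box. Ports are fixed arbitrarily. Identifiers are assigned by a uniformly random bijection.

A \emph{test} consists of $r$ nodes, an output field, and $r$ distinct secret bits, such that every node holding one of these bits has distance more than $T$ from each of the $r$ nodes. An output \emph{passes} the test if, for every $i$, that field of the $i$-th node equals the $i$-th bit.

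\begin{lemma}\label{lem:tests}
There is a fixed list of at most $S^2+|\mathcal P|$ tests such that every output satisfying (C1)--(C5) on the box passes one of them.
\end{lemma}

\begin{proof}
For each $(x,y)\in\{0,\dots,S-1\}^2$ with $x+y>T$, form a test from the nodes $(x,y,t)$ of the initial layers, the field $\orig$, and the bits of the origins of these layers. The distance condition holds because a path of length at most $T$ from an initial layer meets no pointer edge.

For each $Z\in\mathcal P$, form a test from the origins of the $Z$-layers, the field $\rt$, and the secret bits of these layers. Both ends of a pointer edge satisfy $x+y\le T$, and every other edge of the box changes $x+y$ by at most one. So the nodes holding these bits have distance at least $S-T>T$ from the origins.

Consider an output that satisfies the constraints on the box. The way home of a node outside the rim avoids the rim, so by (C1) such a node does not output $\err$. By (C3), all layers carry the same tiles on $\{0,\dots,S-1\}^2$, and the tile rule holds outside the rim.

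Suppose that one of these common tiles, at a cell $(x,y)$ with $x+y>T$, is not blank. By (C2), in each initial layer the node $(x,y,t)$ outputs the bit of that layer's origin. So the test for $(x,y)$ is passed.

Otherwise, extend the common tiles to $\N^2$ by blanks. The result is a tiling. Indeed, a cell with $x+y\le T+1$ has all its neighbors in $\{0,\dots,S-1\}^2$, and every other cell sees only blanks. By Lemma~\ref{lem:tiles}, the marked cells form a pattern $Z\in\mathcal P$. In a $Z$-layer, every marked node outside the rim points to itself, so the only witnesses in that layer are its rim nodes. By (C5) and (C4), the origin starts a chain of equal bits that runs right, then up, and ends at a witness of the same layer. So the origin outputs the secret bit of its layer, and the test for $Z$ is passed.
\end{proof}

\subsection{Proving the Hierarchy Theorem}

\begin{proposition}\label{prop:lower}
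Let $n$ be sufficiently large. For every remainder and every \lca{} with at most $T$ probes per query, the output satisfies (C1)--(C5) on the box with probability at most $n^{-1/2}$.
\end{proposition}

\begin{proof}
Fix a test from Lemma~\ref{lem:tests}. Let $X$ be the set of nodes holding its $r$ secret bits, and let $X^+$ be the set of nodes within distance $T$ of $X$. Because of the final layers, $X^+$ lies in the box. It meets at most $r(2T+1)$ layers, so $|X^+|\le r(S+1)^3$.

Fix the random string and all other secret bits, and consider the instance in which the $r$ bits of the test are $0$. Run the algorithm on one of the nodes of the test. This node is not in $X^+$. Conditioned on the run so far, a far probe names a uniformly random node among those not yet seen, and at most $2T+1$ nodes are ever seen. So the probability that some far probe names a node of $X^+$ is at most $2T|X^+|/n$. If this does not happen, every node seen is within distance $T$ of a node outside $X^+$, and so the run sees no node of $X$.

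Hence, with probability at least $1-2rT|X^+|/n$ over the identifiers, none of the $r$ runs sees $X$. In that case their answers are the same for all $2^r$ values of the $r$ secret bits, and at most one of these values makes the test pass. Summing over the tests, the probability in the proposition is at most
\[
(S^2+|\mathcal P|)\left(2^{-r}+\frac{2r^2T(S+1)^3}{n}\right)=O(n^{-7/10}\log^2n).\qedhere
\]
\end{proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:hier}]\label{thm:formal}
For every admissible $F$ there is $\varepsilon>0$ such that the LCL $\Pi_F$, on graphs of maximum degree $8$, has the following properties.
\begin{enumerate}
\item For every constant $c$, it has an \lca{} with $O(F(\lceil8(c+1)\log n\rceil))$ probes and failure probability at most $n^{-c}$.
\item For all sufficiently large $n$, every \lca{} that succeeds with probability more than $n^{-1/2}$ on all $n$-node inputs makes more than $\varepsilon F(\lfloor\varepsilon\log n\rfloor)$ probes.
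\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 is Proposition~\ref{prop:upper} with $k=\lceil8(c+1)\log n\rceil$. Item 2 follows from Proposition~\ref{prop:lower} with $\varepsilon=1/(20\gamma)$, taking a path as the remainder.
\end{proof}

Each of $k/\log^{\alpha}(2k)$, $k^{\alpha}$ and $2^{k^{\alpha}}$, with $\alpha$ as in the corresponding item of Corollary~\ref{cor:list}, is within a constant factor of an admissible function. This proves the corollary. Its first item with $\alpha=1$ is Theorem~\ref{thm:main}, which refutes Conjecture~\ref{conj}.

\section{New Complexities in the Local Lemma Class}\label{sec:lll}

We combine $\Pi_F$ with sinkless orientation and let the algorithm choose which of the two to solve. Let $d$ and $c_0$ be as in Theorem~\ref{thm:known}, and let $\Delta=\max\{8,d+1\}$.

An input of the LCL $\Pi_F'$ is an input of $\Pi_F$ in which, additionally, some edges are \emph{red}. Every node outputs a \emph{mode} from $\{1,2\}$, and adjacent nodes must output the same mode. Nodes in mode $1$ must satisfy the constraints of $\Pi_F$. Nodes in mode $2$ must produce a sinkless orientation of the subgraph formed by the red edges.

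\begin{theorem}\label{thm:lll}
Let $F$ be admissible, with $F(k)=O(k)$ and $F(2k)=O(F(k))$. Then $\Pi'_F$ has randomized \lca{} complexity $\Theta(F(\lceil\log n\rceil))$. Its \local{} complexity is $\Theta(\log\log n)$ randomized and $\Theta(\log n)$ deterministic.
\end{theorem}

\begin{proof}
For the \lca{} upper bound, use mode $1$ everywhere and apply Proposition~\ref{prop:upper}. For the \local{} upper bounds, use mode $2$ everywhere and apply item 2 of Theorem~\ref{thm:known}.

For the \lca{} lower bound, let $n$ be large and let $T=\Theta(F(\lceil\log n\rceil))$ be as in Section~\ref{sec:lower}. Suppose that $\mathcal A$ solves $\Pi_F'$ on $n$-node graphs with $q\le T$ probes and failure probability at most $1/n$. Put $n'=\lfloor n^{1/(3c_0)}\rfloor$, and let $H$ be any graph of maximum degree $d$ on the node set $\{1,\dots,n'\}$.

Build a remainder as follows. Take $H$ with all edges red, and a path $a_1,\dots,a_{n'}$. Join $a_i$ to node $i$ of $H$, and join $a_1$ to the node $(0,0,\Lambda)$ of the box. Extend the path beyond $a_{n'}$ until the whole graph has $n$ nodes. No edge outside $H$ is red.

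The resulting graph is connected, so a correct output uses a single mode. By Proposition~\ref{prop:lower}, the output of $\mathcal A$ is correct and in mode $1$ with probability at most $n^{-1/2}$. Hence it contains a sinkless orientation of $H$, except with probability at most $n^{-1/2}+1/n\le (n')^{-c_0}$.

An \lca{} on $H$ can simulate this experiment. It draws the secret bits, the random identifiers and the seed of $\mathcal A$ from its own shared string, and it answers each probe of $\mathcal A$ with $O(1)$ probes to $H$. By item 1 of Theorem~\ref{thm:known}, $q=\Omega(\log n')=\Omega(\log n)$. So every algorithm for $\Pi_F'$ makes at least $\min\{T,\Omega(\log n)\}=\Omega(F(\lceil\log n\rceil))$ probes.

This bound is $\omega(\log^*n)$, and so the \local{} lower bounds follow from item 3 of Theorem~\ref{thm:known}.
\end{proof}

Theorem~\ref{thm:lllinf} is the case $F(k)=\Theta(k/\log^{\alpha}(2k))$.

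\end{document}
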